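\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newenvironment{pf}{\medskip\noindent{\it Proof --- }}{\hfill$\Box$\par\bigbreak}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimum weight words and abelian Cayley graphs]{Minimum weight words and the second eigenvalue of abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

{\bf Abstract}: We prove that in a binary linear code of dimension $k$ and length $L$, the proportion of words of minimum weight is at most $2\exp(-ck/\log(2L/k))$. This improves the exponent of Linial and Samorodnitsky (\cite{LS}) by a factor of order $L/k$. It is a case of a bound for the multiplicity of the second eigenvalue of any abelian Cayley graph. As an application, a code in which a fixed proportion of the words have minimum weight has size polynomial in its length.

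\tableofcontents

\section{Introduction}

Let $G$ be a finite abelian group of order $n\geq2$, and $S$ a symmetric multiset of $d$ elements which generates $G$. The Cayley graph of $(G,S)$ is connected and regular of degree $d$. Let $d=\lambda_1>\lambda_2\geq\dots\geq\lambda_n$ be the eigenvalues of its adjacency matrix. We write $w=d-\lambda_2$ ({\it the gap}) and $m$ for the multiplicity of $\lambda_2$. Logarithms are natural. The letter $c$ denotes a positive absolute constant, not always the same.

\begin{maintheorem}\label{main}
For every $G$ and $S$ as above,
$$m\leq 2\,n^{1-c/\log(2+d/\log n)}.$$
\end{maintheorem}

See \ref{sharp} and \ref{limits} for examples and for the extent to which this is sharp.

The words of minimum weight of a linear code index the second eigenspace of such a graph. Theorem~\ref{main} therefore has the following consequence.

\begin{maincorollary}\label{codes}
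Let $C\subset\F_q^L$ be a linear code of dimension $k\geq1$. The number of words of $C$ of minimum non-zero weight is at most
$$2\,q^k\exp\Big(-\frac{c\,k\log q}{\log(qL/k)}\Big).$$
For a binary code of rate $r=k/L$, the proportion of these words is thus at most $2\exp(-c\,rL/\log(2/r))$.
\end{maincorollary}

The problem of bounding this number goes back to Kalai and Linial \cite{KL}, who conjectured that for binary linear codes it is subexponential in $L$. Ashikhmin, Barg and Vl\u{a}du\c{t} \cite{ABV} disproved this with codes from algebraic curves. There remains the question of how large a part of the code these words can be. The best answer known to us is that of Linial and Samorodnitsky \cite{LS}, who bound the proportion, for $q=2$, by
$$\exp\big(-c\,r^2L/\log(2/r)\big).$$
Corollary~\ref{codes} replaces $r^2$ by $r$. No smaller power is possible, since the proportion is at least $2^{-rL}$. The bound of \cite{LS} says nothing once $L\geq k^2$. Ours tends to $0$ whenever $L=2^{o(k)}$, and this is exactly the range in which the proportion is forced to tend to $0$ (Theorem~\ref{threshold}).

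For graphs, the question of the largest possible $m$ was raised by Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}. Haiman, Schildkraut, Zhang and Zhao \cite{HSZZ} ask whether $m\leq n^{1-c}$ in bounded degree. For abelian Cayley graphs the interesting degrees are larger. Lee and Makarychev \cite{LM} proved $m\leq2^{O(d^2)}$, and d'Orsi, Jones, Ruotolo, Vadhan and Zhang \cite{DJRVZ} proved $m\leq2^{O(d)}$. As the latter authors note, this is trivial when $d$ is a large multiple of $\log n$, which is where abelian expanders appear. Theorem~\ref{main} saves a power of $n$ for all $d=O(\log n)$, and gives $m=o(n)$ for all $d=n^{o(1)}$.

Our method compares the moments of orders $t$ and $2t$ of the eigenvalues, for $t$ of order $\log n/\log(2+d/\log n)$. If $m/n$ were large, the second of these moments would be close to the square of the first. But the moments count relations between the generators, and two relations of length $t$ can be shuffled in $\binom{2t}{t}$ ways. This gives an exponential gain, unless most relations are so degenerate that their shuffles often coincide. Degenerate relations can dominate, for instance when half of $S$ lies in a small subgroup. The main work is to bound their contribution (Lemma~\ref{degenerate}), after removing the generators which are nearly trivial on the second eigenspace. Return probabilities at times $t$ and $2t$ are also compared in \cite{DJRVZ}, where the input is a doubling estimate. The counting of sub-relations of a relation is familiar from the switching lemma for the Ising model \cite{GHS}.

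The same argument counts the eigenvalues close to $\lambda_2$. More precisely:

\begin{maintheorem}\label{window}
Put $\Theta=\max(3,\,d/\log n,\,d/w)$. The number of indices $j$ such that
$\lambda_j\geq\lambda_2-c\min(w,\log n)$ is at most $2\,n^{1-c/\log\Theta}$.
\end{maintheorem}

Theorem~\ref{main} follows from Theorem~\ref{window} and from a lattice point argument which deals with small gaps (Lemma~\ref{lattice}).

We do not determine the exact order of the exponent in Corollary~\ref{codes}: a logarithmic factor separates it from the examples (see \ref{limits}). We prove nothing about non-abelian groups.

\section{Notation}

\subsection{Groups and characters}\label{setting}
Throughout, $X$ is a finite abelian group of order $n\geq2$, written additively, and $\ell=\log n$. The symbol $\E$ denotes the mean over $X$. Characters of $X$ are written multiplicatively.

We fix characters $s_1,\dots,s_d$ of $X$, not necessarily distinct, with trivial common kernel. For $A\subset[d]=\{1,\dots,d\}$ we put
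$$f_A=\sum_{i\in A}\re s_i,\qquad D_A=|A|-f_A\geq0,\qquad D=D_{[d]}.$$
Let $w$ be the minimum of $D$ on $X\setminus\{0\}$, and $m$ the number of points where it is attained. We have $0<w\leq2d$.

In the situation of the introduction, take for $X$ the dual of $G$, and for the $s_i$ the elements of $S$. The eigenvalues of the graph are the numbers $d-D(x)$, $x\in X$, so the two meanings of $w$ and of $m$ agree. We prove Theorems~\ref{main} and~\ref{window} in the present setting.

\subsection{Functions of positive type}
A real function on $X$ is {\it of positive type} if it is a linear combination of characters with non-negative coefficients. The real part of a character is of positive type. The class is stable under sums, products and the exponential. Expanding in characters, we see that if $\varphi$ and $\psi$ are of positive type, then
\begin{equation}\label{positive}
\E[\varphi\psi]\geq\E[\varphi]\,\E[\psi]\geq0.
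\end{equation}
A {\it density} is a function $g\geq0$ on $X$ with $\E[g]=1$.

\subsection{Two classical inequalities}\label{classical}
Hoeffding's inequality \cite{Ho} says that a sum of $N$ independent fair bits is at least $N/2+a$ with probability at most $e^{-2a^2/N}$, for $a\geq0$. The same holds for the event that it is at most $N/2-a$.

A family $\mathcal F$ of subsets of $[d]$ {\it shatters} $J$ if every subset of $J$ is of the form $I\cap J$ with $I\in\mathcal F$. Let $r$ be an integer with $1\leq r\leq d$. The Sauer--Shelah lemma \cite{Sa} says that if $\mathcal F$ shatters no set of more than $r$ elements, then $|\mathcal F|\leq\sum_{i\leq r}\binom di\leq(ed/r)^r$.

\section{Preliminaries on families of characters}

\subsection{Dissociation}
A finite family of characters is {\it dissociated} if distinct subfamilies have distinct products. Equivalently, it satisfies no non-trivial relation with exponents in $\{0,\pm1\}$. For $A\subset[d]$, let $\dim A$ be the largest size of a subset $B\subset A$ such that $(s_i)_{i\in B}$ is dissociated. Clearly $\dim(A\cup U)\leq\dim A+\dim U$.

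The next lemma is a standard form of Chang's lemma \cite{Ch}.

\begin{lemma}\label{chang}
Let $g$ be a density with $g\leq e^\kappa$. If $\E[g\re s_i]\geq1/2$ for all $i\in A$, then $\dim A\leq8\kappa$.
\end{lemma}
\begin{pf}
Let $B\subset A$ index a dissociated family. For $|u|\leq1$ we have $e^{u/2}\leq\cosh(1/2)+u\sinh(1/2)$. Multiplying these inequalities and using dissociation, we get
$$\E[e^{f_B/2}]\leq\cosh(1/2)^{|B|}\leq e^{|B|/8}.$$
By Jensen's inequality, $\E[e^{f_B/2}]\geq e^{-\kappa}\E[g\,e^{f_B/2}]\geq e^{-\kappa+|B|/4}$.
\end{pf}

\subsection{Collisions}\label{collisions}
Let $\sigma=(\sigma_1,\dots,\sigma_j)$ be a sequence of characters, possibly empty. Define a number $\kappa(\sigma)$ and a density $g_\sigma\leq e^{\kappa(\sigma)}$ by
$$e^{-\kappa(\sigma)}=\E\prod_{i=1}^j\frac{1+\re\sigma_i}2,\qquad g_\sigma=e^{\kappa(\sigma)}\prod_{i=1}^j\frac{1+\re\sigma_i}2.$$
Since $(1+\re\sigma_i)/2=|1+\sigma_i|^2/4$, we have
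\begin{equation}\label{collision}
e^{-\kappa(\sigma)}=\Pr\Big(\prod_{i\in I}\sigma_i=\prod_{i\in I'}\sigma_i\Big),
\end{equation}
where $I$ and $I'$ are independent uniform subsets of $[j]$. In particular $0\leq\kappa(\sigma)\leq j\log2$. The number $\kappa(\sigma)$ does not depend on the order of the terms, and does not decrease when a term is added.

The {\it spectrum} $\Sp(\sigma)$ is the set of characters $\chi$ with $\E[g_\sigma\re\chi]\geq1/2$. It is stable under inversion. Appending $\chi$ to $\sigma$ multiplies $e^{-\kappa}$ by $(1+\E[g_\sigma\re\chi])/2$. Hence
\begin{equation}\label{increment}
\kappa(\sigma,\chi)-\kappa(\sigma)\geq\log(4/3)>1/4\qquad\text{if }\chi\notin\Sp(\sigma).
\end{equation}

\subsection{The densities $g_A$}
For $A\subset[d]$, put
$$h(A)=-\log\E[e^{-D_A/2}],\qquad g_A=e^{h(A)-D_A/2},\qquad \E_A[\varphi]=\E[g_A\varphi].$$
The function $g_A$ is a density of positive type, being a positive multiple of $e^{f_A/2}$. The corresponding probability measure gives the mass $e^{h(A)}/n$ to the point $0$, and
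\begin{equation}\label{tail}
\E_A[e^{D_A/2}]=e^{h(A)}.
\end{equation}

\begin{lemma}\label{cost}\

(i) If $\dim A\leq r$, where $r$ is an integer with $1\leq r\leq d$, then $h(A)\leq r\log(ed/r)$.

(ii) If $A$ and $U$ are disjoint, then $h(A\cup U)\leq h(A)+0.45\,|U|$.
\end{lemma}
\begin{pf}
(i) Order the subsets $I$ of $A$ by the value of $\sum_{i\in I}2^i$. For each character of the form $\prod_{i\in I}s_i$, choose the first subset $I$ which represents it. Let $\mathcal F$ be the family of chosen subsets.

A set $J$ shattered by $\mathcal F$ indexes a dissociated family. Otherwise, there are subsets $J_1\neq J_2$ of $J$ with the same product, and we may assume that $J_2$ precedes $J_1$. Take $I\in\mathcal F$ with $I\cap J=J_1$. Then $(I\setminus J)\cup J_2$ precedes $I$ and has the same product, which is impossible.

By \ref{classical}, there are therefore at most $(ed/r)^r$ distinct products. So the probability (\ref{collision}) for the family $(s_i)_{i\in A}$ is at least $(ed/r)^{-r}$. Finally $e^{-u}\geq1-u$ gives $e^{-D_A/2}\geq\prod_{i\in A}(1+\re s_i)/2$.

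(ii) By (\ref{positive}), $h$ is subadditive on disjoint sets. Every term of the exponential series of $e^{\re s_i/2}$ has non-negative mean, and $\E[(\re s_i)^2]\geq1/2$. Hence $h(\{i\})\leq1/2-\log(17/16)<0.45$.
\end{pf}

\section{Eigenvalues close to the second}

\subsection{The proposition}
We fix once and for all
$$\eta=2^{-24},\qquad\eps=2^{-34}.$$

\begin{proposition}\label{key}
Assume that $w\geq\ell$ and that $d\leq\Theta\ell$, with $\Theta\geq3$. Put
$$O=\{x\in X\ ;\ D(x)\leq w+\eps\ell\},\qquad\delta=|O|/n.$$
Then $\delta\leq2\exp(-c\,\ell/\log\Theta)$.
\end{proposition}

The proof occupies the whole of this section.

\subsubsection{Reductions}
Put
$$t=8\lfloor\eps^2\ell/\log\Theta\rfloor.$$
If $t$ is less than a given absolute constant, then $\ell/\log\Theta$ is bounded, and the proposition is trivial for $c$ small enough. We may therefore assume that $t$ is as large as we wish. In particular $\ell\geq\eps^{-2}\log\Theta$ and $t\geq4\eps^2\ell/\log\Theta$.

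Since $\delta\leq\sqrt\delta$, it is enough to show that $\delta\leq3e^{-\eta t/2}$. We assume from now on, for a contradiction, that
\begin{equation}\label{hyp}
\delta>3e^{-\eta t/2}.
\end{equation}
In particular $\delta>e^{-t/400}$.

We have $d\geq w/2\geq\ell/2$, and the function $u\mapsto u\log(ed/u)$ increases on $(0,d]$. At the point $u=56\eps^2\ell/\log\Theta$, which is at least $7t$, its value is at most $56\eps^2(2+2\log(1/\eps))\ell\leq\eps\ell$. Hence
\begin{equation}\label{budget}
u\leq u\log(ed/u)\leq\eps\ell\qquad\text{for }1\leq u\leq7t.
\end{equation}

\subsection{An upper bound for moments}

\begin{lemma}\label{moments}
Let $A\subset[d]$ satisfy $\dim A\leq7t$. Let $R$ be its complement, and assume that $b=|R|-w$ is non-negative. Then
$$\E[f_R^{2t}]\leq3\,(b+4\eps\ell)^{2t}.$$
\end{lemma}
\begin{pf}
Put $h=h(A)$, $j=2t+1$ and $z=b+4\eps\ell$. By Lemma~\ref{cost}\,(i) and (\ref{budget}), both $h$ and $j$ are at most $\eps\ell$. Thus $z\geq b+2h+2j$.

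At every point $x\neq0$ we have
$$f_R=|R|-D+D_A\leq b+D_A.$$
The inequality $u\leq ze^{(u-z)/z}$ gives $(b+D_A)^j\leq z^j\exp(j(D_A-2h)/z)$. Since $2j/z\leq1$, Jensen's inequality and (\ref{tail}) give
$$\E_A[(b+D_A)^j]\leq z^j\,\E_A[e^{D_A/2-h}]^{2j/z}=z^j.$$
The contribution of the point $0$ to $\E_A[f_R^j]$ is at most
$$e^hd^j/n\leq z^je^h(d/j)^j/n\leq z^je^{2\eps\ell-\ell}\leq z^j/2,$$
by (\ref{budget}). Therefore $\E_A[\max(f_R,0)^j]\leq3z^j/2$.

Now $j$ is odd, and $\E_A[f_R^j]\geq0$ by (\ref{positive}). It follows that $\E_A[|f_R|^j]\leq3z^j$. Using (\ref{positive}) again, and then H\"older's inequality, we obtain
$$\E[f_R^{2t}]\leq\E_A[f_R^{2t}]\leq(3z^j)^{2t/j}\leq3z^{2t}.$$
\end{pf}

\subsection{Removing the nearly trivial characters}

\subsubsection{Definition}
From now on, $A$ is the set of $i\in[d]$ such that the mean of $\re s_i$ over $O$ is at least $1/2$. We put
$$R=[d]\setminus A,\qquad b=|R|-w.$$
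Lemma~\ref{chang}, applied to the density $\delta^{-1}1_O$, shows that $\dim A\leq t$. Hence $h(A)\leq\eps\ell$. Since $D_R\leq D$, we have
\begin{equation}\label{onO}
f_R\geq b-\eps\ell\qquad\text{on }O.
\end{equation}

\begin{lemma}\label{blarge}
We have $b\geq\ell/30$.
\end{lemma}
\begin{pf}
Let $U\subset R$ with $|U|\leq\ell$. By Lemma~\ref{cost}\,(ii),
$$h(A\cup U)\leq\eps\ell+0.45\,|U|\leq\ell/2.$$
We estimate $\E_{A\cup U}[D]$ in two ways. By (\ref{tail}) and Jensen's inequality, the indices in $A\cup U$ contribute at most $2h(A\cup U)$. By (\ref{positive}), each other index contributes at most $1$. So
$$\E_{A\cup U}[D]\leq2\eps\ell+|R|-|U|/10.$$
On the other hand, $D\geq w$ away from $0$, and the point $0$ has mass at most $e^{-\ell/2}$. As $w\leq2\Theta\ell$ and $\ell\geq\eps^{-2}\log\Theta$, we get
$$\E_{A\cup U}[D]\geq w-2\Theta\ell e^{-\ell/2}\geq w-\eps\ell.$$
Hence $b\geq|U|/10-3\eps\ell$.

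For $U=\emptyset$, this shows that $|R|\geq w-3\eps\ell\geq0.9\,\ell$. We can then take $|U|=\lceil\ell/2\rceil$, which gives the lemma.
\end{pf}

\begin{lemma}\label{spread}
Let $\sigma$ be any sequence of at most $t$ characters. There are at most $\eta b$ indices $i\in R$ such that $s_i\in\Sp(\sigma)$.
\end{lemma}
\begin{pf}
Otherwise, choose a set $U$ of exactly $u=\lceil\eta b\rceil$ such indices. We have $u\leq b/2$, because $b\geq\ell/30$ is large. By Lemma~\ref{chang}, $\dim U\leq8t\log2\leq6t$. So Lemma~\ref{moments} applies to $A\cup U$, and gives
$$\E[f_{R\setminus U}^{2t}]\leq3\,(b-u+4\eps\ell)^{2t}.$$
No element of $U$ lies in $A$. With (\ref{onO}), this shows that the mean of $f_{R\setminus U}$ over $O$ is at least $b-\eps\ell-u/2$, which is positive. By Jensen's inequality,
$$\E[f_{R\setminus U}^{2t}]\geq\delta\,(b-u/2-\eps\ell)^{2t}.$$
The second bracket is at most $b$. By Lemma~\ref{blarge}, it exceeds the first by
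$$u/2-5\eps\ell\geq(\eta/2-150\eps)\,b\geq\eta b/4.$$
Thus $\delta\leq3(1-\eta/4)^{2t}$, which contradicts (\ref{hyp}).
\end{pf}

\subsection{Degenerate relations}

\subsubsection{Words}
A {\it letter} is a pair $(i,\pm)$ with $i\in R$. It stands for the character $s_i^{\pm1}$. A {\it word} is a sequence of letters, and the {\it mass} of a word of length $j$ is $2^{-j}$. A word is a {\it relation} if the product of its characters is trivial. We apply the notation of \ref{collisions} to words.

The words of length $j$ with product $\chi$ have total mass $\E[f_R^j\,\overline\chi]$. In particular, the relations of length $j$ have total mass
$$M_j=\E[f_R^j].$$
Put $y=3^{1/(2t)}(b+4\eps\ell)$. By Lemma~\ref{moments} and H\"older's inequality,
\begin{equation}\label{upper}
\E[f_R^j\,\overline\chi]\leq y^j\qquad\text{for all $\chi$ and all }0\leq j\leq2t.
\end{equation}
Since $t$ is large and $\eps\ell\leq30\eps b$, we have $b-\eps\ell\geq e^{-1/2000}y$. As $t$ is even, (\ref{onO}) gives
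\begin{equation}\label{lower}
M_t\geq\delta\,e^{-t/2000}\,y^t.
\end{equation}

We call a relation $\sigma$ of length $t$ {\it degenerate} if $\kappa(\sigma)\leq t/64$. For $T\subset[t]$ and $i\in[t]$, we write $\sigma_{T,i}$ for the subword of $\sigma$ indexed by the elements of $T$ which are less than $i$.

\begin{lemma}\label{structure}
Let $\sigma$ be a degenerate relation. There are disjoint subsets $T_+$, $T_-$, $T'$ of $[t]$ such that, with $T=T_+\cup T_-$:

(i) $\prod_{i\in T_+}\sigma_i=\prod_{i\in T_-}\sigma_i$;

(ii) $|T'|=t/8$, and $\sigma_i\in\Sp(\sigma_{T,i})$ for every $i\in T'$.
\end{lemma}
\begin{pf}
Let $I$ and $I'$ be independent uniform subsets of $[t]$. Put $T_+=I\setminus I'$ and $T_-=I'\setminus I$. By (\ref{collision}), property (i) holds with probability at least $e^{-t/64}$.

The set $T$ is a uniform subset of $[t]$. By Hoeffding's inequality, $|T|\geq5t/8$ with probability at most $e^{-t/32}$.

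Call $i\in[t]$ {\it fresh} if $\sigma_i\notin\Sp(\sigma_{T,i})$. By (\ref{increment}) and the monotonicity of $\kappa$, the set $T$ contains at most $4\kappa(\sigma)\leq t/16$ fresh indices. Whether $i$ is fresh depends only on $T\cap[i-1]$. So the indicators of the events $i\in T$, read at the successive fresh indices and continued by independent fair bits, form a sequence of independent fair bits. If there are at least $t/4$ fresh indices, the first $t/4$ of these bits have sum at most $t/16$. By Hoeffding's inequality, this has probability at most $e^{-t/32}$.

Since $2e^{-t/32}<e^{-t/64}$, some choice of $(I,I')$ satisfies (i), has $|T|<5t/8$, and has fewer than $t/4$ fresh indices. At least $t/8$ indices are then neither fresh nor in $T$, and we choose $T'$ among them.
\end{pf}

\begin{lemma}\label{degenerate}
The degenerate relations have total mass at most $M_t/2$.
\end{lemma}
\begin{pf}
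There are at most $4^t$ triples $(T_+,T_-,T')$. Fix one of them, and let $T''$ be the complement of $T\cup T'$ in $[t]$. We bound the mass of the relations which satisfy (i) and (ii) for this triple, by choosing their letters in three steps.

First choose the letters indexed by $T$. Inverting those indexed by $T_-$ preserves mass and turns (i) into a relation. By (\ref{upper}), these choices have mass at most $y^{|T|}$.

Next choose the letters indexed by $T'$. The words $\sigma_{T,i}$ are now known. By Lemma~\ref{spread}, the choices for each letter have mass at most $\eta b\leq\eta y$.

Finally choose the letters indexed by $T''$. Their product is prescribed, because $\sigma$ is a relation. By (\ref{upper}), these choices have mass at most $y^{|T''|}$.

The total is at most $4^t\eta^{t/8}y^t=(y/2)^t$. This is at most $M_t/2$, by (\ref{lower}) and the inequality $\delta>e^{-t/400}$.
\end{pf}

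\subsection{Proof of Proposition~\ref{key}}
Consider the triples $(\sigma,\sigma',J)$, where $\sigma$ is a non-degenerate relation of length $t$, $\sigma'$ is any relation of length $t$, and $J\subset[2t]$ has $t$ elements. Give each triple the mass $2^{-2t}$. By Lemma~\ref{degenerate}, their total mass is at least $\binom{2t}tM_t^2/2$.

To such a triple attach the word $\tau$ of length $2t$ which reads $\sigma$ on $J$ and $\sigma'$ on the complement of $J$. It is a relation, and $\kappa(\tau)\geq\kappa(\sigma)>t/64$. The triple is determined by $\tau$ and $J$, and the product of $\tau$ over $J$ is trivial. If $N$ subsets of $[2t]$ have this last property, then (\ref{collision}) gives $(N/4^t)^2\leq e^{-\kappa(\tau)}$. So each $\tau$ comes from at most $4^te^{-t/128}$ triples, and
$$\binom{2t}t\frac{M_t^2}2\leq4^te^{-t/128}M_{2t}.$$
Now $\binom{2t}t\geq4^t/(2t+1)$, and $M_{2t}\leq y^{2t}$ by (\ref{upper}). With (\ref{lower}), we obtain
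$$\delta^2\leq(4t+2)\,e^{-t/128+t/1000}.$$
For $t$ large, the right side is less than $e^{-t/200}$. This contradicts $\delta>e^{-t/400}$, and proves the proposition. \hfill$\Box$

\section{Graphs and codes}

\subsection{Proof of Theorem~\ref{window}}
If $w\geq\ell$, the theorem is Proposition~\ref{key}.

If $w<\ell$, repeat each character $\nu=\lceil\ell/w\rceil\leq2\ell/w$ times. This multiplies $D$, $w$ and $d$ by $\nu$. We have $\nu w\geq\ell$ and $\nu d\leq2\Theta\ell$. So Proposition~\ref{key} applies to the new family, with $2\Theta$ in place of $\Theta$. It bounds the number of $x$ with $D(x)\leq w+\eps\ell/\nu$. Since $\eps\ell/\nu\geq\eps w/2$, the theorem follows. \hfill$\Box$

\subsection{A lemma from the geometry of numbers}

\begin{lemma}\label{lattice}
In the setting of \ref{setting}, we have $m^2\leq n\,(6d/w)^{13w}$.
\end{lemma}
\begin{pf}
Say that $v\in\R^d$ {\it lifts} $x\in X$ if $s_j(x)=e^{2\pi iv_j}$ for all $j$. The lifts of the elements of $X$ form a lattice $\Lambda$, which contains $\Z^d$ with index $n$. If $v$ lifts $x$, then $D(x)=2\sum_j\sin^2(\pi v_j)$. Hence $D(x)\leq2\pi^2\|v\|^2$ for every lift, and $D(x)\geq8\|v\|^2$ for a lift in $[-1/2,1/2]^d$.

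Choose a lift in this cube for each of the $m$ points where $D=w$, and let $V$ be the set of these lifts. For distinct $v,v'\in V$, the vector $v-v'$ lifts a non-zero element. Therefore
$$\|v\|\leq\sqrt{w/8},\qquad\|v-v'\|\geq\sqrt{w/(2\pi^2)}.$$
Since $4/\sqrt{2\pi^2}>2/\sqrt8$, the $m^2$ vectors $4v+v'$, for $(v,v')\in V\times V$, are distinct elements of $\Lambda$. The squared distance between two of them is at most $100w/8\leq13w$.

At least $m^2/n$ of these vectors lie in one class modulo $\Z^d$. So $m^2/n$ is at most the number of $p\in\Z^d$ with $\sum_j|p_j|\leq u$, where $u=\lfloor13w\rfloor\leq26d$. This number is $1$ if $u=0$. Otherwise it is at most
$$\binom{2d+u}u\leq(28ed/u)^u\leq\big(28ed/(13w)\big)^{13w}\leq(6d/w)^{13w}.$$
\end{pf}

\subsection{Proof of Theorem~\ref{main}}
Put $K=2+d/\ell$ and $\Gamma=d/w$. If $(6\Gamma)^{13w}\leq\sqrt n$, then Lemma~\ref{lattice} gives $m\leq n^{3/4}$, which is enough.

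Otherwise $26w\log(6\Gamma)>\ell$, so that
$$\Gamma<26K\log(6\Gamma)\leq26K\sqrt{6\Gamma}.$$
Thus $\Gamma\leq4056K^2\leq K^{14}$. The number $\Theta$ of Theorem~\ref{window} is then at most $K^{14}$, and that theorem gives the result. \hfill$\Box$

\subsection{Proof of Corollary~\ref{codes}}
Let $\psi$ be a non-trivial additive character of $\F_q$. Take $X=C$, with the $d=(q-1)L$ characters $x\mapsto\psi(ax_j)$, for $a\in\F_q^\times$ and $1\leq j\leq L$. Then $D(x)$ is $q$ times the weight of $x$, so $m$ is the number of words of minimum weight. We have $\ell=k\log q$ and
$$2+d/\ell\leq2+qL/k\leq(qL/k)^2.$$
The corollary now follows from Theorem~\ref{main}. \hfill$\Box$

\subsection{Application to codes with many words of minimum weight}\label{sharp}

\subsubsection{Reed--Solomon codes}\label{RS}
We recall a classical example. Let $q$ be a power of $2$, and let $2\leq j\leq q$. To a polynomial $P\in\F_q[T]$ of degree less than $j$, attach the binary word
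$$\big(\mathrm{Tr}_{\F_q/\F_2}(aP(x))\big)_{a\in\F_q^\times,\ x\in\F_q}.$$
Its weight is $q/2$ times the number of $x$ with $P(x)\neq0$. We obtain a binary linear code of size $q^j$ and length $q(q-1)$. Its words of minimum weight come from the non-zero polynomials with $j-1$ distinct roots. Their proportion is
$$q^{-j}(q-1)\binom q{j-1}\geq j^{-j}.$$

\begin{theorem}\label{threshold}
For $0<\delta\leq1/16$, consider the binary linear codes $C\neq0$ of length $L\geq2$ in which at least $\delta|C|$ words have minimum non-zero weight. Let $E(\delta)$ be the supremum of $\log|C|/\log L$ over these codes. Then $E(\delta)$ is finite, and
$$c\,\frac{\log(1/\delta)}{\log\log(1/\delta)}\leq E(\delta)\leq c^{-1}\log(1/\delta).$$
\end{theorem}
\begin{pf}
Since $\log(2L/k)\leq2\log L$, Corollary~\ref{codes} gives $\delta\leq2\exp(-c\log|C|/\log L)$. This is the upper bound.

For the lower bound, take $j=\lfloor\log(1/\delta)/\log\log(1/\delta)\rfloor$ in \ref{RS}. Then $j\geq2$ and $j^{-j}\geq\delta$, and the code satisfies $\log|C|/\log L\geq j/2$.
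\end{pf}

\subsubsection{Remarks}\label{limits}
(1) The same proof applies to abelian Cayley graphs. If $m\geq\delta n$, then $n\leq(2d)^{O(\log(2/\delta))}$. The graphs attached to the codes of \ref{RS} show that the exponent must tend to infinity as $\delta$ tends to $0$.

(2) We do not know which of the two bounds of Theorem~\ref{threshold} is nearer the truth.

(3) At a fixed small rate $r$, we do not know whether the factor $\log(2/r)$ of Corollary~\ref{codes} is needed. For binary codes of relative distance $(1-\beta)/2$, the Gilbert--Varshamov bound gives rates of order $\beta^2$, while the linear programming bound \cite{MRRW} allows rates of order $\beta^2\log(1/\beta)$. A family of linear codes with rate of the latter order and a binomial weight distribution would attain Corollary~\ref{codes}, up to the value of $c$. Removing the logarithm would therefore rule out such families.

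\end{document}
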